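\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\acts}{\curvearrowright}

\title[Higher Rank Codimension One Actions]{Higher Rank Codimension One Actions via Invariant Connections}
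\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected simple Lie group with finite center and real rank at least two, acting locally freely on a closed connected manifold $M$ of dimension $\dim(G)+1$. We give a short proof of Arosemena Serrato's theorem that the action preserves a probability measure and has a finite equivariant cover $G/\Gamma\times S^1$. A highest weight argument produces a $G$-invariant connection form with $L^1$ coefficients, and we show that its horizontal curves are circles. No entropy or Pesin theory is used, all groups are treated at once, and the result extends from $C^2$ to $C^1$ actions.
\end{abstract}

\maketitle

\section{Introduction}

The Zimmer program, see \cite{Zim87}, asks to what extent actions of higher rank Lie groups and their lattices on closed manifolds come from algebraic constructions. Actions that are \emph{locally free}, meaning that all stabilizers are discrete, are central to it, since every action of a lattice induces one; see \cite{BFH22}. We give a new proof of the following classification, due to Arosemena Serrato for $r\geq2$, see \cite[Theorem~1.1]{AS26}.

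\begin{theorem}\label{classification}
Let $G$ be a connected simple Lie group with finite center and real rank at least two, and let $r\in\{1,2,\dots,\infty\}$. Suppose $G\acts M$ is a locally free $C^r$ action on a closed connected manifold of dimension $\dim(G)+1$. Then there are a cocompact lattice $\Gamma_0\leq G$ and a finite $G$-equivariant covering $G/\Gamma_0\times S^1\to M$ which is a local $C^r$ diffeomorphism. Here the action on $S^1$ is trivial.
\end{theorem}

In \cite{AS26} this is deduced, by means of a theorem of Stuck and Zimmer \cite[Theorem~5.1]{SZ94}, from the main result of that paper, which is the following for $r\geq 2$.

\begin{theorem}\label{measure}
Every action as in Theorem \ref{classification} preserves a Borel probability measure on $M$.
\end{theorem}

We prove Theorem \ref{classification} directly and obtain Theorem \ref{measure} from it, so the theorem of Stuck and Zimmer is not needed.

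Actions induced from a cocompact lattice acting on the circle were understood through the work of Ghys \cite{Ghy99}, Burger and Monod \cite{BM99}, and Navas \cite{Nav02}. The difficulty in general is that no lattice is given. A partial result under a mixing hypothesis appeared in \cite{AS25}. The only earlier treatment of the general case that we know is \cite{AS26}. It studies measures invariant under a minimal parabolic subgroup, using Pesin manifolds, the Ledrappier--Young formulas, the product structure of entropy and the high entropy method, and it needs a separate argument for $\SL(3,\R)$.

For $r\geq 2$, the proof below uses only textbook material: basic Lie theory, Borel density, Property (T), and classical facts on homeomorphisms of the line and the circle. We include the short proof of the induced case. For the additional case $r=1$ we quote Ghys's theorem at that one point.

\subsection{Outline of the proof}

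Since $G$ is unimodular, its orbits carry an invariant volume form. Since they have codimension one, multiplying by this form turns a $1$-form that vanishes on the orbits into a form of top degree. Hence $G$ acts \emph{isometrically} on the space $B$ of $L^1$ one-forms vanishing on the orbits, whatever the dynamics may be.

A $G$-invariant connection form is the same as an equivariant splitting of a natural extension $0\to B\to W\to\fg\to0$. In Section \ref{section connection} we show that in higher rank every extension of $\fg$ by an isometric Banach representation splits.

The connection we get is only $L^1$. Transversals are one-dimensional, so this is enough to integrate it. In Section \ref{section foliation} we obtain a $G$-invariant one-dimensional foliation complementary to the orbits. Let $L$ be a leaf and $\Gamma\leq G$ its stabilizer.

\subsubsection{Case when $L$ is a line}
The elements of $\Gamma$ near the identity are totally ordered by their action on $L$. This forces $\overline\Gamma$ to act on its own Lie algebra by commuting maps, which is impossible for a non-discrete cocompact subgroup of $G$. See Section \ref{section circles}.

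\subsubsection{Case when $L$ is a circle}
Then $\Gamma$ is a cocompact lattice, and it acts on $L$ through a finite group. See Section \ref{section proof}.

\subsection{A rank one example}

The existence of the invariant foliation does not by itself make $\Gamma$ discrete, which is why Section \ref{section circles} is needed.

\begin{example}
Let $G=\SL(2,\R)$, and let $AN$ be the identity component of its upper triangular subgroup. Write $\mathrm{Sol}=AN\ltimes\R$, and let $\Sigma\leq \mathrm{Sol}$ be a cocompact lattice. Then $G$ acts locally freely on the closed $4$-manifold $G\times_{AN}(\mathrm{Sol}/\Sigma)$. The orbits of the normal subgroup $\R$ give a $G$-invariant foliation transverse to the $G$-orbits. Its leaves are irrational lines in $2$-tori, and their stabilizers are not discrete.
\end{example}

\subsection{Attribution and AI disclosure}

An invariant transverse foliation, and the covering $G\times L\to M$, already appear in \cite[Section~5]{AS26}, where the latter is credited to Homin Lee. There the foliation is built from Pesin manifolds, and higher rank enters through the walls of the Weyl chamber, as it does here.

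The main new step is the construction of this foliation from $L^1$ forms and Theorem \ref{splitting}. We know no reference for that theorem. It is a Banach space relative of the vanishing theorems of Weil and Raghunathan, see \cite{Rag65}; compare also Bamler's $L^1$ heat kernel estimates \cite{Bam15}. Solving a twisted cohomological equation by a geometric series is standard, see for instance \cite{Kon95}, and passing from parabolic subgroups to $G$ follows the pattern of the rigidity theorems of Mostow and Margulis, see \cite{Zim84}.

Section \ref{section circles} adapts the analysis of one-dimensional Lie foliations by Thurston \cite[Section~4.9]{Thu80} and Carri\`ere \cite{Car84}, see also \cite{Eps84}; the ordering argument in its first step comes from there. Lemma \ref{cocompact} is in the spirit of the work of Moore and Witte on cocompact subgroups, see \cite{Wit90}. The proof of Theorem \ref{circle} is Navas's.

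This paper was written by an AI language model.

\tableofcontents

\section{Preliminaries}

Throughout, $G$, $M$ and $r$ are as in Theorem \ref{classification}. Vector spaces are real, and $H^0$ is the identity component of a Lie group $H$.

\subsection{Some facts on simple Lie groups}

\subsubsection{Roots}
Let $\fg$ be the Lie algebra of $G$, with Killing form $\langle\cdot,\cdot\rangle$. Fix a maximal $\R$-split torus $A=\exp\fa$ and a set $\Delta$ of simple restricted roots, with closed Weyl chamber $\fa^+$. Write $\fg=\fn^-\oplus\fg_0\oplus\fn$, where $\fn$ and $\fn^-$ are the sums of the positive and of the negative root spaces $\fg_\alpha$. Set $N=\exp\fn$, and let $\beta$ be the highest root. We use the following standard facts; see \cite[Chapter~VI]{Kna02} for background.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every simple root occurs in $\beta$ with positive coefficient. So $\beta>0$ on $\fa^+\setminus\{0\}$, and $\beta\notin\Delta$ as the rank is at least two.
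\item\label{R2} The centralizer of $\fn$ in $\fg$ is $\fg_\beta$, the highest weight space of the irreducible module $\fg$.
\item\label{R3} For a root $\alpha$, any nonzero $F\in\fg_{-\alpha}$ lies in an $\mathfrak{sl}_2$-triple $(E,\alpha^\vee,F)$ with $E\in\fg_\alpha$ and $\alpha^\vee\in\fa$ the coroot. In particular, $\ad F$ is injective on $\fg_\beta$ if $\langle\alpha,\beta\rangle>0$.
\end{enumerate}

\subsubsection{Highest weight modules}
The next lemma is the usual finiteness criterion, see \cite[Section~21.2]{Hum72}, stated for restricted roots. We write $\mathcal U$ for enveloping algebras.

\begin{lemma}\label{highest weight}
Let $v$ be a vector of $\fa$-weight $\beta$ in a $\fg$-module. Suppose that $\fn v=0$, that $\dim\mathcal U(\fg_0)v<\infty$, and that for all $\alpha\in\Delta$ and $F\in\fg_{-\alpha}$ some power of $F$ kills $v$. Then $V=\mathcal U(\fg)v$ is finite-dimensional.
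\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $V=\mathcal U(\fn^-)\mathcal U(\fg_0)v$. Thus $V$ is a sum of finite-dimensional weight spaces, with weights in $\beta-\sum_{\alpha\in\Delta}\Z_{\geq0}\alpha$. Only finitely many such weights are dominant.

For $\alpha\in\Delta$ take $E,F$ as in \ref{R3}. Both are $\ad$-nilpotent and have a power killing $v$, so both act locally nilpotently on $V$. The operator $e^Ee^{-F}e^E$ is therefore defined on $V$, and it permutes the weight spaces according to the reflection in $\alpha$. So the set of weights is invariant under the Weyl group, and hence finite.
\end{proof}

\subsubsection{Cocompact subgroups}

\begin{lemma}\label{cocompact}
Let $H\leq G$ be a closed cocompact subgroup with Lie algebra $\fh$. If the group $\Ad(H)|_{\fh}$ is abelian, then $H$ is discrete.
\end{lemma}

\begin{proof}
Let $S\leq G$ be the preimage of the Zariski closure of $\Ad(H)$ in $\GL(\fg)$, and $\fs$ its Lie algebra. Then $S$ preserves $\fh$ and acts on it through an abelian group.

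We may assume that $AN\leq S$. Indeed, by Chevalley's theorem $S$ is the stabilizer of a line $\ell$ in a finite-dimensional representation of $G$, which we may take to be spanned by $G\ell$. Choose $Y$ in the interior of $\fa^+$ on which the weights take distinct values, and let $\mu$ be the weight with the largest value. Some $\ell'\in G\ell$ has nonzero component of weight $\mu$. As $t\to\infty$, $\exp(tY)\ell'$ converges to a line of weight $\mu$, which is fixed by $AN$. This line lies in $G\ell$, since $G\ell$ is compact. So a conjugate of $S$ contains $AN$.

Suppose $\fh\neq0$. Every root vector in $\fs$ belongs to $[\fa,\fs]\subseteq[\fs,\fs]$, so it centralizes $\fh$. Hence $\fh\subseteq\fg_\beta$ by \ref{R2}, and then $\fs\cap\fg_{-\alpha}=0$ whenever $\langle\alpha,\beta\rangle>0$, by \ref{R3}. As $\fs$ is $\fa$-invariant, it follows that $\ad\beta^\vee$ has no negative eigenvalue on $\fs$. On the other hand, some $\alpha\in\Delta$ has $\langle\alpha,\beta\rangle>0$. By \ref{R1} we have $\alpha\neq\beta$, so $\fg_\alpha$ injects into $\fs/\fh$. Therefore $\ad\beta^\vee$ has positive trace on $\fs/\fh$, and $S/H^0$ is not unimodular. This is a contradiction, because $H/H^0$ is a cocompact lattice in $S/H^0$.
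\end{proof}

\subsection{Some one-dimensional dynamics}

\subsubsection{Translation numbers}\label{translation}
For increasing homeomorphisms of $\R$, write $f<g$ if $f(t)<g(t)$ for all $t$. This partial order is invariant under left and right composition. Let $\Lambda$ be an abelian group of such maps containing $t\mapsto t+1$. Poincar\'e's translation number $\rho(\lambda)=\lim_n\lambda^n(0)/n$ is a homomorphism $\Lambda\to\R$ satisfying
\[
|\lambda(t)-t-\rho(\lambda)|\leq1\qquad\text{for all }t\in\R.
\]
Moreover, $\rho(\lambda)>0$ if and only if $\lambda>\mathrm{id}$, and $\rho(\lambda)=0$ if and only if $\lambda$ has a fixed point. We also use H\"older's theorem: a group acting freely on $S^1$ by orientation preserving homeomorphisms is abelian. See \cite{Ghy01} for these facts.

\subsubsection{Lattices acting on the circle}
Lattices in $G$ have Property (T). This property passes to quotients, finite index subgroups and extensions with finite kernel. A discrete group with Property (T) has finite abelianization, and each of its affine isometric actions on a Hilbert space has a fixed point. See \cite[Chapters~1 and~2]{BHV08}.

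\begin{theorem}[Ghys \cite{Ghy99}]\label{circle}
Every action of a lattice of $G$ on the circle by $C^r$ diffeomorphisms, $r\geq1$, has finite image.
\end{theorem}

\begin{proof}[Proof for $r\geq2$, after Navas \cite{Nav02}]
We may assume that orientation is preserved. Let $\widehat\Gamma$ be the group of all lifts of elements of the image to the threefold cover of the circle. It has Property (T). It acts on functions on $S^1\times S^1$ by
\[
f^*u(x,y)=u(fx,fy)\sqrt{f'(x)f'(y)},
\]
preserving the $L^2$ norm. Let $\kappa(x,y)=1/d(x,y)$. Since $f$ is $C^2$, the mean value theorem shows that $f^*\kappa-\kappa$ is bounded. So $\widehat\Gamma$ acts isometrically on $\kappa+L^2$, and fixes some $u$ in it. The measure $m=u^2\,dx\,dy$ is then invariant.

Suppose a nontrivial $f\in\widehat\Gamma$ has at least three fixed points. Choose distinct fixed points $a,b,c$, in this cyclic order, with no fixed point in $(a,b)$, and take $x\in(a,b)$. Inverting $f$ if necessary, $f^nx$ increases to $b$, so
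\[
m\big([a,x]\times[b,c]\big)=\lim_{n\to\infty} m\big([a,f^nx]\times[b,c]\big)=m\big([a,b)\times[b,c]\big).
\]
This is impossible: $\kappa$ is bounded on the first rectangle and is not square integrable on the last.

An element of the image with a fixed point has a lift with three fixed points, so it is trivial. By H\"older's theorem the image is abelian, and hence it is finite.
\end{proof}

\section{An invariant connection}\label{section connection}

\subsection{Splitting extensions of the adjoint representation}

\begin{theorem}\label{splitting}
Let $W$ be a Banach space with a strongly continuous representation of $G$, and let $p:W\to\fg$ be a continuous equivariant linear surjection. Suppose $B=\ker p$ has an equivalent $G$-invariant norm. Then $p$ has an equivariant linear section.
\end{theorem}

\begin{proof}
It suffices to find $w\notin B$ whose orbit spans a finite-dimensional space. That space maps onto $\fg$ because $\fg$ is simple, and Weyl's theorem on complete reducibility then gives the section.

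For $Y\in\fa^+$ set $a=\exp Y$ and
\[
W_Y=\{w\in W: a^{-n}w\to0\text{ as }n\to\infty\},\qquad \fn_Y=\bigoplus_{\alpha(Y)>0}\fg_\alpha.
\]
Let $Q_Y$ be the connected subgroup with Lie algebra $\fg_0\oplus\bigoplus_{\alpha(Y)\geq0}\fg_\alpha$. For $q\in Q_Y$ the elements $a^{-n}qa^n$, $n\geq0$, stay in a compact set, so they act with bounded norms. Hence $Q_Y$ preserves $W_Y$. We claim that
\begin{equation}\label{local splitting}
p:W_Y\to\fn_Y\quad\text{is an isomorphism of $Q_Y$-modules.}
\end{equation}
Clearly $p(W_Y)\subseteq\fn_Y$, and $W_Y\cap B=0$ because $a$ is an isometry of $B$. For surjectivity, let $X\in\fg_\alpha$ with $\lambda=e^{\alpha(Y)}>1$, and let $u\in W$ be any lift of $X$. Then $(a-\lambda)u\in B$. The operator $a-\lambda$ is invertible on $B$, by a geometric series, so $(a-\lambda)u=(a-\lambda)b$ for some $b\in B$. The vector $u-b$ lifts $X$ and has eigenvalue $\lambda$, so it lies in $W_Y$. This proves \eqref{local splitting}.

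Fix $Y_0$ in the interior of $\fa^+$, and let $w\in W_{Y_0}$ lift a nonzero element of $\fg_\beta$. By \eqref{local splitting}, $w$ is an eigenvector of $A$ of weight $\beta$. So, by \ref{R1},
\begin{equation}\label{all walls}
w\in W_Y\qquad\text{for every }Y\in\fa^+\setminus\{0\}.
\end{equation}

We do not yet know that $w$ is a smooth vector, so we embed $W$ in a $\fg$-module. Let $\Psi$ be the set of functionals $u\mapsto\int_G f(h)\phi(hu)\,dh$, with $f\in C_c^\infty(G)$ and $\phi\in W^*$. They separate the points of $W$, and $g\mapsto\psi(gu)$ is smooth for all $\psi\in\Psi$ and $u\in W$. Thus
\[
\iota:W\to C^\infty(G)^\Psi,\qquad \iota(u)=\big(g\mapsto\psi(gu)\big)_{\psi\in\Psi},
\]
is injective, and it is equivariant for right translation. The Lie algebra $\fg$ acts on the target by left invariant vector fields. Under \eqref{local splitting}, the action of the Lie algebra of $Q_Y$ on $\iota(W_Y)$ becomes its adjoint action on $\fn_Y$.

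Let $v=\iota(w)$. Taking $Y=Y_0$, we see that $v$ has weight $\beta$, that $\fn v=0$, and that $\dim\mathcal U(\fg_0)v<\infty$. Given $\alpha\in\Delta$, there is a nonzero $Y\in\fa^+$ with $\alpha(Y)=0$, \emph{because the rank is at least two}. Then $\fg_{-\alpha}$ lies in the Lie algebra of $Q_Y$ and acts nilpotently on $\iota(W_Y)$, which contains $v$ by \eqref{all walls}. By Lemma \ref{highest weight}, $V=\mathcal U(\fg)v$ is finite-dimensional.

Finally, for $X\in\fg$, $f\in V$ and $g\in G$, the function $t\mapsto(e^{-tX}f)(g\exp tX)$ has zero derivative in each coordinate. So right translation by $\exp X$ agrees on $V$ with the operator $e^X$ of $V$. As $G$ is connected, $V$ is $G$-invariant. Hence $\iota(Gw)\subseteq V$, and $Gw$ spans a finite-dimensional space.
\end{proof}

\subsection{Construction of the connection}

For $X\in\fg$ let $X_M(x)=\frac{d}{dt}\big|_{t=0}\exp(tX)x$. By local freeness, $X\mapsto X_M(x)$ identifies $\fg$ with the tangent space of the orbit of $x$. Fix a Riemannian metric on $M$.

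\begin{proposition}\label{connection}
There is a $\fg$-valued $1$-form $\theta$ on $M$, with $L^1$ coefficients, such that for each $X\in\fg$ and each $g\in G$,
\[
\theta(X_M)=X\quad\text{and}\quad g^*\theta=\Ad(g)\theta\qquad\text{almost everywhere.}
\]
\end{proposition}

\begin{proof}
The group $G$ acts on the Banach space of $L^1$ one-forms by $g\omega=(g^{-1})^*\omega$. The action is strongly continuous, since it is locally bounded and is continuous on the dense subspace of continuous forms. Let $W$ be the closed invariant subspace of those $\omega$ for which every function $\omega(X_M)$ is almost everywhere constant. Define $p:W\to\fg$ by $\langle p(\omega),X\rangle=\omega(X_M)$. This map is continuous and equivariant. It is onto, as one sees by composing linear forms on $\fg$ with the orthogonal projection of $TM$ to the orbits. Its kernel $B$ consists of the forms vanishing on the orbits.

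Fix a basis $X^1,\dots,X^n$ of $\fg$ and a continuous $n$-form $\Omega$ on $M$ with $\Omega(X^1_M,\dots,X^n_M)=1$. For $\omega\in B$ and any tangent vector $v$,
\[
(\omega\wedge\Omega)(v,X^1_M,\dots,X^n_M)=\omega(v).
\]
Since $\dim M=n+1$, it follows that $\|\omega\|=\int_M|\omega\wedge\Omega|$ is equivalent to the $L^1$ norm on $B$, and does not depend on the choice of $\Omega$. As $\det\Ad(g)=1$, the form $g^*\Omega$ is another such choice. Therefore
\[
\|g^*\omega\|=\int_M|g^*(\omega\wedge\Omega)|=\|\omega\|.
\]
Theorem \ref{splitting} gives an equivariant section $s:\fg\to W$. The form $\theta$ defined by $\langle\theta,Z\rangle=s(Z)$, for $Z\in\fg$, has the required properties.
\end{proof}

\section{The transverse foliation}\label{section foliation}

\subsection{Horizontal arcs}

Let $I$ be an open interval and $\tau:I\to M$ a $C^r$ curve transverse to the orbits. Then
\[
\Phi_\tau:G\times I\to M,\qquad \Phi_\tau(g,t)=g\tau(t),
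\]
is an equivariant local $C^r$ diffeomorphism. By the first identity of Proposition \ref{connection},
\begin{equation}\label{local form}
\Phi_\tau^*\theta=dg\,g^{-1}+\Ad(g)\xi\,dt
\end{equation}
for a locally integrable $\fg$-valued function $\xi$. By the second identity and Fubini's theorem, $\xi$ agrees almost everywhere with a function of $t$ alone.

The equation $h^{-1}h'=-\xi$ has a locally absolutely continuous solution $h:I\to G$, unique once its value at one point is prescribed. Indeed, applying $\Ad$ gives a linear differential equation with $L^1_{\mathrm{loc}}$ coefficients. Its solution stays in the closed group $\Ad(G)$, as one sees by approximating $\xi$ by step functions, and it lifts to $G$.

\begin{definition}
A \emph{horizontal arc} is a curve $\sigma(t)=h(t)\tau(t)$ with $\tau$ and $h$ as above.
\end{definition}

Every point lies on a horizontal arc, and $G$-translates of horizontal arcs are horizontal. The map
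\begin{equation}\label{chart}
(g,t)\mapsto g\sigma(t)=\Phi_\tau(gh(t),t)
\end{equation}
is a local homeomorphism $G\times I\to M$.

\begin{lemma}\label{compatibility}
Let $\sigma_1,\sigma_2$ be horizontal arcs with $\sigma_1(t_1)=\sigma_2(t_2)$. Then $\sigma_1=\sigma_2\circ\varphi$ near $t_1$, for a local $C^r$ diffeomorphism $\varphi$ with $\varphi(t_1)=t_2$.
\end{lemma}

\begin{proof}
Write $\sigma_i=h_i\tau_i$. Lifting $\tau_1$ through $\Phi_{\tau_2}$ near $t_1$, we get $\tau_1(t)=k(t)\tau_2(\varphi(t))$ with $k$ and $\varphi$ of class $C^r$, $\varphi(t_1)=t_2$ and $k(t_1)=h_1(t_1)^{-1}h_2(t_2)$. Transversality gives $\varphi'\neq0$. Since $\Phi_{\tau_1}(g,t)=\Phi_{\tau_2}(gk(t),\varphi(t))$, formula \eqref{local form} yields
\[
\xi_1=k'k^{-1}+\varphi'\Ad(k)(\xi_2\circ\varphi).
\]
Hence $(h_2\circ\varphi)k^{-1}$ solves $h^{-1}h'=-\xi_1$. It agrees with $h_1$ at $t_1$, so it equals $h_1$ near $t_1$. This says that $\sigma_1=\sigma_2\circ\varphi$.
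\end{proof}

By Lemma \ref{compatibility}, the maps \eqref{chart}, restricted to small boxes, are the charts of a $G$-invariant topological foliation of $M$ with one-dimensional leaves. The horizontal arcs give each leaf a $C^r$ structure, and elements of $G$ map leaves to leaves by $C^r$ diffeomorphisms. As in any foliation of a compact manifold, a leaf is a countable union of plaques, so it is a line or a circle.

\subsection{The stabilizer of a leaf}

Fix a leaf $L$, with its leaf topology, and let $\Gamma=\{g\in G:gL=L\}$. Note that $g\in\Gamma$ as soon as $gL$ meets $L$.

\begin{lemma}\label{stabilizer}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item\label{cocpt} There are compact sets $C_0\subseteq G$ and $J_0\subseteq L$ with $G=C_0\Gamma$ and $L=(\Gamma\cap C_0)J_0$.
\item\label{proper} For compact $C\subseteq G$ and $J\subseteq L$, only finitely many $\gamma\in\Gamma\cap C$ satisfy $\gamma J\cap J\neq\emptyset$.
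\item\label{free} There is a neighborhood $U_0$ of $e$ in $G$ whose nontrivial elements fix no point of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{chart}, $\Phi:G\times L\to M$, $(g,t)\mapsto gt$, is a local homeomorphism. The sets $GL'$, for $L'$ a leaf, are open, and any two are equal or disjoint. Since $M$ is connected, $\Phi$ is onto. Since $M$ is compact, $M=C_0J_0$ for some compact $C_0\subseteq G$ and $J_0\subseteq L$. Given $g\in G$ and $t\in L$, write $gt=cj$ with $c\in C_0$ and $j\in J_0$. Then $c^{-1}g\in\Gamma$, and $c\in\Gamma$ if $g=e$. This proves \ref{cocpt}.

Suppose $\gamma_n\in\Gamma\cap C$ are distinct and $t_n,\gamma_nt_n\in J$. Along a subsequence, $\gamma_n\to g$, $t_n\to t$ and $\gamma_nt_n\to t'$. Then $gt=t'$, so $g\in\Gamma$. The points $(\gamma_ng^{-1},gt_n)$ and $(e,\gamma_nt_n)$ of $G\times L$ both tend to $(e,t')$, and they have the same image under $\Phi$. So $\gamma_n=g$ for large $n$, a contradiction. This proves \ref{proper}.

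Finally, if $g$ fixes $cj\in C_0J_0$, then $\Phi(gc,j)=\Phi(c,j)$. As $\Phi$ is locally injective and $C_0\times J_0$ is compact, this forces $g=e$ when $g$ is close enough to $e$.
\end{proof}

\section{The leaves are circles}\label{section circles}

\begin{proposition}\label{compact leaves}
The leaf $L$ is a circle, and $\Gamma$ is a cocompact lattice.
\end{proposition}

\begin{proof}
If $L$ is a circle, then $\Gamma$ is cocompact by Lemma \ref{stabilizer}\ref{cocpt}, and discrete by Lemma \ref{stabilizer}\ref{proper} with $J=L$.

Suppose instead that $L=\R$. By Lemma \ref{stabilizer}\ref{cocpt} the set $\Gamma\cap C_0$ is infinite, so $\Gamma$ is not discrete. Replace $\Gamma$ by its orientation preserving subgroup, which has index at most two. Then $H=\overline\Gamma$ is a cocompact subgroup of positive dimension. We show in three steps that $\Ad(H)|_\fh$ is abelian, contradicting Lemma \ref{cocompact}. We compare elements of $\Gamma$ through their action on $L$, as in Section \ref{translation}, and write $\gamma\leq\delta$ if $\gamma<\delta$ or $\gamma=\delta$ in $G$.

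\begin{step}
\emph{$H$ has a nontrivial closed connected abelian normal subgroup $V$ in which $\Lambda=\Gamma\cap V$ is dense.}
\end{step}

Let $U$ be the exponential of a small open ball about $0$ in $\fh$. Then $U=U^{-1}$, $UU\subseteq U_0$, commutators of elements of $U$ lie in $U$, and $\Gamma\cap U$ is dense in $U$. For distinct $\gamma,\delta\in\Gamma\cap U$, the element $\gamma^{-1}\delta$ has no fixed point, by Lemma \ref{stabilizer}\ref{free}. So $\Gamma\cap U$ is totally ordered. By Lemma \ref{stabilizer}\ref{proper}, among its elements greater than $e$ there is a least one, $\gamma$.

Let $\delta\in\Gamma\cap U$. Since $\delta\gamma^{-1}\delta^{-1}<e$, the commutator $\gamma\delta\gamma^{-1}\delta^{-1}\in\Gamma\cap U$ is less than $\gamma$. By minimality it is at most $e$, that is, $\gamma\delta\leq\delta\gamma$. Replacing $\delta$ by $\delta^{-1}$ gives $\delta\gamma\leq\gamma\delta$. So $\gamma$ commutes with $\Gamma\cap U$, and hence lies in the center $Z(H^0)$.

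Since $U$ can be taken arbitrarily small, the abelian normal subgroup $\Gamma\cap Z(H^0)$ of $\Gamma$ is not discrete. Take $V$ to be the identity component of its closure, and let $\fv$ be the Lie algebra of $V$.

\begin{step}
\emph{$\Ad(H)|_\fv$ is abelian.}
\end{step}

By Lemma \ref{stabilizer}\ref{free}, there is $\lambda_0>e$ in $\Lambda$. Choose a topological coordinate on $L$ in which $\lambda_0(t)=t+1$, and let $\rho:\Lambda\to\R$ be the translation number. For $\delta\in\Gamma$, the homomorphism $\lambda\mapsto\rho(\delta\lambda\delta^{-1})$ is positive exactly where $\rho$ is. Applying this to the elements $\lambda^m\lambda_0^{n}$, $m,n\in\Z$, shows that it equals $\chi(\delta)\rho$ for some $\chi(\delta)>0$. The map $\chi$ is a homomorphism, so it is trivial on $[\Gamma,\Gamma]$.

Thus, for $\delta\in[\Gamma,\Gamma]$ and $\lambda\in\Lambda$, the element $\delta\lambda\delta^{-1}\lambda^{-1}$ has translation number zero, and so has a fixed point. When $\lambda$ is close enough to $e$ this element lies in $U_0$, so it is trivial. As $\Lambda$ is dense in $V$, $\delta$ acts trivially on $\fv$. Hence $\Ad(\Gamma)|_\fv$ is abelian, and by continuity so is $\Ad(H)|_\fv$.

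\begin{step}
\emph{$\fv=\fh$.}
\end{step}

Consider the subgroup
\[
D=\{(X,\rho(\exp X)):X\in\fv,\ \exp X\in\Lambda\}\leq\fv\times\R.
\]
It is discrete, by Lemma \ref{stabilizer}\ref{proper} and the bound $|\lambda(0)-\rho(\lambda)|\leq1$. Its projection to $\fv\neq0$ is dense, so its rank exceeds $\dim\fv$. Hence $D$ is a lattice, and there is $R>0$ such that every point $(0,-t)$ lies within distance $R$ of $D$. So for every $t\in L$ there is $\lambda=\exp X\in\Lambda$ with $\|X\|\leq R$ and $|\lambda(t)|\leq R+1$.

Apply this to $t=\delta(0)$, for $\delta\in\Gamma\cap U$. The resulting elements $\lambda\delta$ lie in a fixed compact subset of $G$ and move $0$ by at most $R+1$. By Lemma \ref{stabilizer}\ref{proper} there are finitely many of them. Thus finitely many cosets of $V$ cover $\Gamma\cap U$. Being closed, they cover $U$, and so $\fv=\fh$.

Steps 2 and 3 give the contradiction with Lemma \ref{cocompact}.
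\end{proof}

\section{Proof of Theorems \ref{classification} and \ref{measure}}\label{section proof}

\begin{proof}[Proof of Theorem \ref{classification}]
By Proposition \ref{compact leaves} and Theorem \ref{circle}, the kernel $\Gamma_0$ of the $C^r$ action $\Gamma\acts L\cong S^1$ is a cocompact lattice of $G$. The map
\[
G/\Gamma_0\times L\to M,\qquad(g\Gamma_0,t)\mapsto gt,
\]
is an equivariant local homeomorphism between closed connected manifolds, so it is a finite covering.

By \eqref{chart}, it is a local $C^r$ diffeomorphism provided that $h$ is $C^r$ for every horizontal arc $h\tau$ in $L$. For $\gamma\in\Gamma_0$, the element $h(t)^{-1}\gamma h(t)$ fixes $\tau(t)$. So $t\mapsto(h(t)^{-1}\gamma h(t),t)$ is a continuous lift of $\tau$ through the local diffeomorphism $\Phi_\tau$, and is therefore $C^r$.

By the Borel density theorem, see \cite[Theorem~3.2.5]{Zim84}, $\Ad(\Gamma_0)$ fixes no nonzero vector of $\fg$. Choose $\gamma_1,\dots,\gamma_k\in\Gamma_0$ with no common nonzero fixed vector. Then $g\mapsto(g^{-1}\gamma_ig)_{i}$ is an immersion $G\to G^k$. Its composition with the continuous map $h$ is $C^r$, so $h$ is $C^r$.
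\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
The product of the Haar probability measures on $G/\Gamma_0$ and $S^1$ is $G$-invariant, and so is its image under the covering of Theorem \ref{classification}.
\end{proof}

\end{document}
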